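\documentclass[12pt, a4paper, leqno]{article}
\usepackage{amsmath,amsthm,amsfonts}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\lam}{\lambda}
\newcommand{\scal}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Commutators, Parseval's Equality, and the Trace Identities of
Levitin and Parnovski}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The series in the trace identity of Levitin and Parnovski is, term by term,
the Parseval series of a single scalar product. This reduces the proof of
the identity to three equalities, with no passage through the
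Thomas--Reiche--Kuhn sum rule. The same observation gives their identities
for a pair of operators. The ingredients are classical. We also show that
the one analytic step left in the proof can be recovered from the identity
itself.
\end{abstract}

\section{Introduction}

In 1925, Thomas, Reiche and Kuhn found a sum rule for atomic transitions.
For a self-adjoint operator $H$ with eigenvalues $\lam_k$ and an orthonormal
basis of eigenvectors $\phi_k$, and a suitable self-adjoint $G$, its
abstract form is
\begin{equation*}\label{eq:TRK}
\sum_k(\lam_k-\lam_j)|\scal{G\phi_j,\phi_k}|^2
=-\frac12\scal{[[H,G],G]\phi_j,\phi_j}.\tag{TRK}
\end{equation*}
An account of its history can be found in \cite{St}.

In 1997, Harrell and Stubbe \cite{HaSt1} used sum rules to give a common
derivation of the universal estimates for the Dirichlet Laplacian in a
bounded domain of $\mathbb R^n$. The oldest of these estimates, due to
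Payne, P\'olya and Weinberger \cite{PaPoWe}, is
\begin{equation*}\label{eq:PPW}
\lam_{m+1}-\lam_m\le\frac{4}{mn}\sum_{j=1}^m\lam_j\,;\tag{PPW}
\end{equation*}
for its refinements see the survey \cite{Ash}.

In 2001, Levitin and Parnovski obtained estimates of this kind for many
operators from the following statement, the main theorem of \cite{LePa}.
Here and below $0/0$ is read as $0$.

\begin{thm}[{\cite[Theorem 1.1]{LePa}}]\label{th:main}
Suppose that $H$ and $G$ are self-adjoint,
$G(D_H)\subseteq D_H\subseteq D_G$, and $\{\phi_k\}$ is an orthonormal basis
with $H\phi_k=\lam_k\phi_k$. Then, for every $j$,
\begin{equation}\label{eq:main}
\sum_k\frac{|\scal{[H,G]\phi_j,\phi_k}|^2}{\lam_k-\lam_j}
=-\frac12\scal{[[H,G],G]\phi_j,\phi_j}.
\end{equation}
\end{thm}

The theorem has since been applied to Hodge Laplacians on submanifolds,
see \cite{IlMa, ChZh}.

The proof in \cite{LePa} evaluates $\scal{G[H,G]\phi_j,\phi_j}$ twice: by an
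eigenvector expansion, and by the skew-symmetry of $[H,G]$. After a check
that this number is real, the two evaluations give \eqref{eq:TRK}, which is
then converted into \eqref{eq:main}. The shortest earlier route known to us
begins with the usual derivation of \eqref{eq:TRK}, as in
\cite[proof of Theorem 2.1]{HaSt2} or \cite[Appendix C]{Co}. It runs as
follows.
\begin{itemize}
\item[(a)] Expand the double commutator and collect terms, to bring the
right-hand side to the form $\scal{(H-\lam_j)G\phi_j,G\phi_j}$.
\item[(b)] Diagonalize this quadratic form, to obtain \eqref{eq:TRK}.
\item[(c)] Express the matrix elements of $G$ through those of $[H,G]$, to
obtain \eqref{eq:main}.
\end{itemize}

Our proof is the single line \eqref{eq:chain}. We put the origin of the
spectrum at $\lam_j$, so that only one term survives in (a) and there is
nothing to collect. We then sum the series in \eqref{eq:main} as it stands,
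so that (b) and (c) become one application of Parseval's equality. The proof
works whenever the right-hand side of \eqref{eq:main} is defined. In
Section~3 the same summation gives the second main result of \cite{LePa},
in which one of two operators may be non-self-adjoint.

Neither device is new. Cancelling the denominators $\lam_k-\lam_j$ against a
commutator and summing by completeness is the method of Dalgarno and Lewis
\cite{DaLe} in perturbation theory. The invariance of commutators under a
shift of $H$ is used, for instance, in \cite[Section 2]{HaSt3}. The argument
(a)--(c) is already very short, and our gain over it is small: we remove an
intermediate identity and a computation, but we have not found a proof based
on a different principle. Proposition~\ref{pr:converse} indicates why little
else can be removed.

\section{Statements for One Operator}

Throughout this Section, $H$ is self-adjoint in a Hilbert space $\HC$, the
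scalar product is linear in its first argument, and $H\phi_k=\lam_k\phi_k$.
Except in Proposition~\ref{pr:converse}, the vectors $\phi_k$ form an
orthonormal basis. Sums and products of operators have their natural
domains.

We prove Theorem~\ref{th:main} in the following slightly more general form.

\begin{thm}\label{th:one}
If $G$ is symmetric, then \eqref{eq:main} holds for every $j$ such that
$[[H,G],G]\phi_j$ is defined.
\end{thm}

\begin{rem}
The eigenvalues may be multiple and may accumulate, and $H$ need not be
semibounded. The proof shows that the numerator in \eqref{eq:main} vanishes
whenever the denominator does. It also shows that the series is a Parseval
series, and so converges absolutely.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{th:one}]
Replacing $H$ by $H-\lam_j$ changes neither side of \eqref{eq:main}, so let
$\lam_j=0$. Put $u=G\phi_j$. Then $[H,G]\phi_j=Hu$, and
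\begin{equation}\label{eq:chain}
\sum_k\frac{|\scal{Hu,\phi_k}|^2}{\lam_k}
=\sum_k\scal{Hu,\phi_k}\scal{\phi_k,u}
=\scal{Hu,u}
=-\frac12\scal{[[H,G],G]\phi_j,\phi_j}.
\end{equation}
The first equality holds term by term, since
$\scal{Hu,\phi_k}=\lam_k\scal{u,\phi_k}$. The second is Parseval's. The third
holds because $H$ and $G$ are symmetric and $H\phi_j=0$: in
$[[H,G],G]=HG^2-2GHG+G^2H$ the outer terms contribute $0$, and the middle
term contributes $-2\scal{Hu,u}$.
\end{proof}

The rest of this Section is not needed for the proof above. We first read
off the three other identities of \cite[Theorem 2.2]{LePa}.

\begin{cor}\label{cor:others}
Let $P_j$ be the orthogonal projector onto $\ker(H-\lam_j)$. Under the
hypotheses of Theorem~\ref{th:one}, we have \eqref{eq:TRK} and
\begin{align}
\sum_k\frac{|\scal{[H,G]\phi_j,\phi_k}|^2}{(\lam_k-\lam_j)^2}
&=\|G\phi_j\|^2-\|P_jG\phi_j\|^2,\label{eq:zero}\\
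\sum_k(\lam_k-\lam_j)^2|\scal{G\phi_j,\phi_k}|^2
&=\|[H,G]\phi_j\|^2.\label{eq:two}
\end{align}
\end{cor}

\begin{proof}
Keep $\lam_j=0$ and $u=G\phi_j$. Since
$\scal{Hu,\phi_k}=\lam_k\scal{u,\phi_k}$, the series in \eqref{eq:TRK} and
\eqref{eq:main} have the same terms, while \eqref{eq:zero} and
\eqref{eq:two} are Parseval's equalities for $u-P_ju$ and for $Hu$.
\end{proof}

\begin{rem}
The first two equalities in \eqref{eq:chain} need only $G\phi_j\in D_H$.
They give the weak version of the theorem, \cite[Remark 2.4]{LePa}, whose
right-hand side is $\scal{[H,G]\phi_j,G\phi_j}$.
\end{rem}

\begin{rem}\label{rem:bounded}
The statement of Theorem~\ref{th:main} takes for granted that its right-hand
side is defined. This is justified, because its hypotheses force $G$ to be
bounded. We recall the argument, due to M.~G.~Krein and to Lax \cite{Lax}.
By the closed graph theorem, $G$ has a finite norm $M$ as an operator in
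$D_H$ with the graph norm $\|\cdot\|_H$. If $w\in D_H$ and $\|w\|=1$, then
$\|G^pw\|^2=\scal{G^{2p}w,w}\le\|G^{2p}w\|$. Hence, as $p$ runs through the
powers of two,
$$
\|Gw\|\le\|G^pw\|^{1/p}\le M\|w\|_H^{1/p}\longrightarrow M.
$$
As $G$ is closed and $D_H$ is dense, $G$ is bounded and $D_G=\HC$. Thus
$[[H,G],G]$ is defined on all of $D_H$.
\end{rem}

The only analytic fact used in \eqref{eq:chain} is Parseval's equality for
the pair $Hu$, $u$. Conversely, the trace identity returns this equality,
already for $G$ of rank at most two.

\begin{prop}\label{pr:converse}
Let $\{\phi_k\}$ be an orthonormal system of eigenvectors of $H$, not assumed
complete, and let $\lam_j=0$. Suppose that \eqref{eq:main} holds for this $j$
and all bounded self-adjoint $G$ of rank at most two with range in $D_H$.
Then
\begin{equation}\label{eq:pars}
\sum_k\scal{Hu,\phi_k}\scal{\phi_k,u}=\scal{Hu,u}
\qquad\text{for all }u\in D_H.
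\end{equation}
\end{prop}

\begin{proof}
Adding a multiple of $\phi_j$ to $u$ changes neither side of
\eqref{eq:pars}, so let $u\perp\phi_j$. The operator
$G=\scal{\,\cdot\,,\phi_j}u+\scal{\,\cdot\,,u}\phi_j$ is of the required
kind, and $G\phi_j=u$. The first and third equalities in \eqref{eq:chain} do
not use completeness, and the two ends of \eqref{eq:chain} agree by
assumption. This gives the second equality, which is \eqref{eq:pars}.
\end{proof}

\section{Statements for Two Operators}

Let $H_1$ be self-adjoint, with an orthonormal basis $\{\phi_k\}$ such that
$H_1\phi_k=\lam_k\phi_k$. Let $H_2$, $G_1$, $G_2$ be closed and densely
defined. Written out in full, the mixing commutators of \cite{LePa} are
\begin{align*}
A&=H_1G_1^*-G_1^*H_2, & B&=H_1G_2-G_2H_2,\\
C&=H_2^*G_2^*-G_2^*H_1, & D_\pm&=CG_1^*\pm G_1B.
\end{align*}

\begin{thm}[{\cite[Theorem 3.1]{LePa}}]\label{th:pair}
Suppose that $H_2\psi=\mu\psi$, where $\psi$ lies in the domains of $A$, $B$
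and $D_\pm$. Then the series
$$
S=\sum_k\frac{\lam_k-\mu}{|\lam_k-\mu|^2}\,
\scal{B\psi,\phi_k}\,\overline{\scal{A\psi,\phi_k}}
$$
converges absolutely, and
\begin{equation}\label{eq:pair}
\re S=-\frac12\scal{D_-\psi,\psi},\qquad
i\im S=\frac12\scal{D_+\psi,\psi}.
\end{equation}
\end{thm}

\begin{proof}
Put $u=G_1^*\psi$. Then $A\psi=(H_1-\mu)u$ and $B\psi=(H_1-\mu)G_2\psi$. The
first relation gives $\scal{A\psi,\phi_k}=(\lam_k-\mu)\scal{u,\phi_k}$, so
the $k$-th term of $S$ is $\scal{B\psi,\phi_k}\scal{\phi_k,u}$. This is true
also for $\lam_k=\mu$, when the second relation gives
$\scal{B\psi,\phi_k}=0$. By Parseval's equality,
$$
S=\scal{B\psi,u}=\scal{G_1B\psi,\psi}.
$$
Finally,
$\scal{Cu,\psi}=\scal{u,G_2H_2\psi-H_1G_2\psi}=-\overline S$. Therefore
$\scal{D_\pm\psi,\psi}=-\overline S\pm S$, which is \eqref{eq:pair}.
\end{proof}

Taking $G_2=G_1^*$, so that $A=B$, we get the following special case.

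\begin{cor}
If $G_2=G_1^*$ in Theorem~\ref{th:pair}, then
\begin{align}
\sum_k\frac{\lam_k-\re\mu}{|\lam_k-\mu|^2}|\scal{A\psi,\phi_k}|^2
&=-\frac12\scal{D_-\psi,\psi},\label{eq:re}\\
-i\sum_k\frac{\im\mu}{|\lam_k-\mu|^2}|\scal{A\psi,\phi_k}|^2
&=\frac12\scal{D_+\psi,\psi}.\label{eq:im}
\end{align}
\end{cor}

\begin{rem}
This is \cite[Theorem 3.2]{LePa}, except that the minus sign in
\eqref{eq:im} is missing in the arXiv version. To check the sign, take
$\HC=\mathbb C$, $H_1=0$, $H_2=i$ and $G_1=G_2=\psi=1$. Then $A=B=C=-i$, and
both sides of \eqref{eq:im} equal $-i$. For self-adjoint $H_2$ and $G_1$,
formula \eqref{eq:re} is \cite[Theorem 3.3]{LePa}.
\end{rem}

\section{Examples}

Both examples are well known, and serve only to illustrate the statements.

\begin{exmp}
{\bfseries Dirichlet Laplacian.}
Let $\Omega\subset\mathbb R^n$ be a bounded domain, and let $H=-\Delta$ on
$D_H=\{w\in H_0^1(\Omega):\Delta w\in L^2(\Omega)\}$, with the eigenvalues
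in non-decreasing order. Multiplication $G$ by $x_l$ preserves $D_H$, and
there $[H,G]=-2\partial_l$ and $[[H,G],G]=-2$. So \eqref{eq:main} becomes
$$
\sum_k\frac{|\scal{\partial_l\phi_j,\phi_k}|^2}{\lam_k-\lam_j}=\frac14.
$$
Following \cite{LePa}, add these identities for $j\le m$. The terms with
$k\le m$ cancel in pairs, and the other denominators are at least
$\lam_{m+1}-\lam_m$. Bessel's inequality gives
$$
\frac m4(\lam_{m+1}-\lam_m)\le\sum_{j=1}^m\|\partial_l\phi_j\|^2.
$$
Since $\sum_l\|\partial_l\phi_j\|^2=\lam_j$, summation over $l$ yields
\eqref{eq:PPW}.
\end{exmp}

\begin{exmp}
{\bfseries Harmonic oscillator.}
Let $H=-d^2/dx^2+x^2$ and $G=x$ in $L^2(\mathbb R)$. As $G$ is unbounded,
Remark~\ref{rem:bounded} shows that Theorem~\ref{th:main} does not apply.
Theorem~\ref{th:one} does apply, because the Hermite functions
$\phi_0,\phi_1,\dots$ lie in the Schwartz space, which both operators
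preserve. Here $\lam_k=2k+1$ and, with $\phi_{-1}=0$,
$$
[H,G]\phi_j=-2\phi_j'=\sqrt{2(j+1)}\,\phi_{j+1}-\sqrt{2j}\,\phi_{j-1}.
$$
Identity \eqref{eq:main} therefore reads $(j+1)-j=1$.
\end{exmp}

\end{document}
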